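\documentclass[twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\SL}{\mathrm{SL}}

\title{Poisson splittings over arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janvresse, Roy and de la Rue proved that, over a transformation of infinite ergodic index, every ergodic invariant splitting of a Poisson process consists of independent Poisson processes. For an arbitrary countable group and a random walk on it, we find the necessary and sufficient condition for this conclusion to hold for all ergodic splittings that are merely stationary under the walk. For invariant splittings, we show that weak mixing is sufficient if and only if the group is amenable, and that no finite ergodic index is sufficient for the free group of infinite rank. As an application, all ergodic $\SL_d(\ZZ)$-invariant splittings of the Poisson process on $\RR^d$ are Poisson if $d\ge3$, but not if $d=2$.
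\end{abstract}

\maketitle

\section{Introduction}

To split a point process is to colour its points. If the points of a Poisson process are coloured independently, the colour classes are independent Poisson processes. One may ask whether a symmetry requirement leaves room for any other colouring.

For translations or isometries of Euclidean space there is a lot of room: Ball \cite{Ball} and Holroyd, Lyons and Soo \cite{HLS} constructed deterministic equivariant thinnings and splittings. Meyerovitch \cite{Mey} showed that there is no nontrivial deterministic one over a conservative ergodic transformation, and Mellick \cite{Mel} applied his criterion to actions of semisimple groups. Janvresse, Roy and de la Rue \cite[Theorem~2.6]{JRR} allowed extra randomness. They proved that if all Cartesian powers of an infinite measure preserving transformation are ergodic, then every ergodic invariant splitting of the Poisson process is made of independent Poisson processes. Their theorem is used in \cite{BRR} to construct confined extensions. Its proof identifies the moment measure of order $n$ by means of the $n$-th Cartesian power, so it needs all the powers.

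In this paper we determine how far this theorem extends. We consider an arbitrary countable group $G$, and we only require the law of the splitting to be stationary under a random walk on $G$. For an ergodic action on $X$, Theorem~\ref{thm:main} reads as follows: \emph{all ergodic stationary splittings are Poisson if and only if $X\times Y$ is ergodic for every ergodic stationary system $Y$.} The theorem also covers non-ergodic actions. Moreover, the process being split need not be assumed Poisson, since a Ruelle bound on its moments is enough (Theorem~\ref{thm:ruelle}).

We then return to invariant splittings. For these, weak mixing of the action is necessary, and for amenable groups it is also sufficient (Theorem~\ref{thm:amenable}). It is natural to expect the same for all groups. We show that this fails for \emph{every} non-amenable group (Theorem~\ref{thm:nonamenable}). For the free group of infinite rank, even the ergodicity of any given finite number of Cartesian powers is insufficient (Theorem~\ref{thm:index}), although infinite ergodic index suffices for all groups. In the last section we settle the case of the linear action of $\SL_d(\ZZ)$ on $\RR^d$, where the answer depends on $d$ (Theorem~\ref{thm:linear}).

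The proof of the main theorem reveals the coloured points in an order dictated by the random walk, and controls their conditional intensity by entropy. The use of conditional intensities to exploit invariance goes back to Papangelou's work on line processes \cite{Pap}, and the chain rule for entropy along an auxiliary order was used by Kieffer \cite{Kie}. The sources of the counterexamples are indicated where they are built.

\subsection{Stationary point processes}

Let $\mu$ be a continuous, infinite, $\sigma$-finite measure on a standard Borel space $X$. A countable group $G$ acts on $X$ and preserves $\mu$. \emph{We always assume that there is no invariant set of positive finite measure}; this is automatic for ergodic actions. We write $\langle f,h\rangle:=\int fh\,d\mu$, and $\xi(f):=\int f\,d\xi$ for a measure $\xi$.

Fix a countable cover of $X$ by sets of finite measure. Let $X^*$ be the space of simple counting measures which are finite on all translates of these sets. It is a standard Borel space, on which $G$ acts by $(g\xi)(f):=\xi(f\circ g)$. A \emph{point process} is a random element of $X^*$, and we identify it with its set of points.

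Let $m$ be a probability measure on $G$ which is \emph{admissible}, meaning that its support generates $G$ as a semigroup. We set
\[
\nu_n:=\frac1n\sum_{j=1}^n m^{*j}.
\]
A probability measure $P$ on a standard Borel $G$-space $Y$ is \emph{$m$-stationary} if $P=\sum_g m(g)\,gP$. We then call $(Y,P)$ an \emph{$m$-stationary system}. Such a measure is quasi-invariant, and it is \emph{ergodic} if all invariant sets have measure $0$ or $1$. Invariant measures are $m$-stationary for every $m$. We use the following standard facts (see for instance \cite{Kif}).
\begin{itemize}
\item[(F1)] Every $m$-stationary (resp.\ invariant) probability measure is an integral of ergodic ones. If an ergodic one is written as an integral of $m$-stationary probability measures, almost all of these are equal to it.
\item[(F2)] If $P$ is ergodic and $\Phi\in L^2(P)$, then $\sum_g\nu_n(g)\,\Phi\circ g\to\int\Phi\,dP$ in $L^2(P)$. If $f\in L^2(\mu)$, then $\sum_g\nu_n(g)\,f\circ g\to0$ in $L^2(\mu)$.
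\end{itemize}
Both parts of (F2) are the mean ergodic theorem for the contraction $\Phi\mapsto\sum_g m(g)\,\Phi\circ g$, whose fixed vectors are $G$-invariant.

The law of the Poisson process of intensity $\mu$ is invariant and ergodic. Indeed, $L^2(\mu)$ has no nonzero finite-dimensional invariant subspace: for an orthonormal basis $(e_i)$ of such a subspace, $\sum_i|e_i|^2$ would be invariant and integrable. Hence the tensor powers of $L^2(\mu)$, and with them the chaoses of positive order, contain no nonzero invariant vector.

\subsection{Splittings}

\begin{definition}
For $1\le k\le\infty$, a \emph{splitting of order $k$} of a point process $N$ is a family $\bN=(N_i)$ of $k$ point processes with $\sum_iN_i=N$. It is \emph{invariant}, \emph{$m$-stationary} or \emph{ergodic} when its joint law has this property for the diagonal action. It is \emph{Poisson} when the $N_i$ are independent Poisson processes.
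\end{definition}

Unless otherwise stated, $N$ is the Poisson process of intensity $\mu$. For $G=\ZZ$, the invariant splittings are the $T$-splittings of \cite{JRR}. By (F1) and the ergodicity of $N$, the ergodic components of a stationary splitting are again splittings of a Poisson process of intensity $\mu$.

Let $\HH:=\{h\in L^\infty(\mu):0\le h\le1\}$, with the weak* topology. This is a compact metrizable space, on which $G$ acts continuously by $gh:=h\circ g^{-1}$. For $\bh=(h_1,\dots,h_k)\in\HH^k$, let $\Pi_{\bh}$ be the law of $k$ independent Poisson processes of intensities $h_i\mu$. It is characterized by the identities
\begin{equation}\label{eq:gen}
\EE\prod_{i=1}^k\prod_{x\in N_i}\bigl(1-f_i(x)\bigr)=\exp\Bigl(-\sum_{i=1}^k\langle f_i,h_i\rangle\Bigr),
\end{equation}
where the $f_i:X\to[0,1]$ are simple and integrable. We have $g\Pi_{\bh}=\Pi_{g\bh}$. By \eqref{eq:gen} and the uniqueness of Laplace transforms, the following holds.
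\begin{itemize}
\item[(F3)] A mixture $\int\Pi_{\bh}\,\theta(d\bh)$ determines $\theta$. In particular, if $\Pi_{\bh}$ is $m$-stationary, then the functions $h_i$ are invariant.
\end{itemize}

\begin{definition}
A point process \emph{satisfies a Ruelle bound} if, for some $c>0$ and all $n\ge1$, its factorial moment measure of order $n$ is at most $(c\mu)^{\otimes n}$.
\end{definition}

For the Poisson process of intensity $\mu$ there is equality, with $c=1$ (see \cite{LP}).

\subsection{Multiplier properties of the action}

\begin{definition}
The action on $X$ has \emph{property $(W_m)$} if, for every ergodic $m$-stationary system $(Y,P)$, every bounded invariant function on $(X\times Y,\mu\otimes P)$ depends only on the first coordinate. It has \emph{property $(W)$} if this holds for every ergodic probability preserving system $(Y,P)$.
\end{definition}

For an ergodic action, $(W)$ is \emph{weak mixing} in the sense of \cite{ALW,GW}. It is much weaker than infinite ergodic index: there are weakly mixing transformations whose Cartesian square is not even conservative \cite{ALW}.

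\begin{lemma}\label{lem:H}
Property $(W_m)$ (resp.\ $(W)$) holds if and only if every $m$-stationary (resp.\ invariant) probability measure on $\HH$ is carried by the invariant functions.
\end{lemma}

\begin{proof}
Let $F:X\times Y\to[0,1]$ be invariant. The map $y\mapsto F(\cdot,y)\in\HH$ is equivariant, so it sends $P$ to a stationary (resp.\ invariant) measure. If that measure is carried by the invariant functions, the map is invariant, hence constant.

Conversely, by (F1) it is enough to consider an ergodic measure $\theta$ on $\HH$. Averaging over a generating sequence of partitions of $X$ gives a jointly measurable version of $(x,h)\mapsto h(x)$. This function is invariant on $X\times(\HH,\theta)$. If it depends only on $x$, then $\theta$ is a point mass, necessarily at an invariant function.
\end{proof}

\begin{remark}
Property $(W_m)$ holds whenever the two-point motion is Liouville, that is, whenever all bounded solutions of $u(x,x')=\sum_gm(g)\,u(g^{-1}x,g^{-1}x')$ are constant. Indeed, for a stationary $\theta$ the function $u(x,x')=\int h(x)h(x')\,\theta(dh)$ is such a solution. Therefore $\int\langle f,h\rangle^2\,\theta(dh)=0$ for every $f\in L^1(\mu)$ of integral zero.
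\end{remark}

\section{Stationary splittings}

We need three lemmas. The first is the only place where $(W_m)$ is used.

\begin{lemma}\label{lem:flat}
Assume $(W_m)$. If $f\in L^1(\mu)$ is orthogonal to all bounded invariant functions, then
\[
\delta_n(f):=\sup_{h\in\HH}\sum_g\nu_n(g)\,|\langle f\circ g,h\rangle|\xrightarrow[n\to\infty]{}0.
\]
\end{lemma}

\begin{proof}
Take any sequence $h_n\in\HH$, and let $\theta_n$ be the law of $gh_n$ when $g$ has law $\nu_n$. Since $\|m*\nu_n-\nu_n\|_1\le2/n$, every limit point of $(\theta_n)$ is $m$-stationary. By Lemma~\ref{lem:H} it is carried by the invariant functions, on which the continuous function $h\mapsto|\langle f,h\rangle|$ vanishes. Hence
\[
\sum_g\nu_n(g)\,|\langle f\circ g,h_n\rangle|=\int|\langle f,h\rangle|\,\theta_n(dh)\longrightarrow0.\qedhere
\]
\end{proof}

The second lemma gives uniform integrability of conditional intensities against a weight, provided that the points are revealed in order of decreasing weight.

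\begin{lemma}\label{lem:entropy}
Let $(N_1,\dots,N_k)$ be a splitting of a point process $N$ satisfying the Ruelle bound with $c=1$. Let $Q_1,\dots,Q_J$ be disjoint sets of measures $w_j\in(0,\infty)$. Set $Y_j:=i$ if $N(Q_j)=N_i(Q_j)=1$, and $Y_j:=0$ if $N(Q_j)\ne1$. Set
\[
p_j(i):=\PP(Y_j=i\mid Y_1,\dots,Y_{j-1}).
\]
Then, for all $\phi_1\ge\dots\ge\phi_J\ge0$ and $L>3$,
\[
\sum_{j=1}^J\phi_j\sum_{i=1}^k\EE\bigl[p_j(i)\ind{\{p_j(i)>Lw_j\}}\bigr]\le\frac{k}{\log L-1}\sum_{j=1}^J\phi_jw_j.
\]
\end{lemma}

\begin{proof}
Put $w_j(0):=1$, and $w_j(i):=w_j$ for $1\le i\le k$. For $r\le J$, the Ruelle bound gives
\[
\PP(Y_1=y_1,\dots,Y_r=y_r)\le\EE\prod_{j\le r,\ y_j\ne0}N(Q_j)\le\prod_{j\le r}w_j(y_j).
\]
Therefore $\sum_{j\le r}\log\bigl(p_j(Y_j)/w_j(Y_j)\bigr)\le0$ almost surely. Consider the nonnegative function $\Psi(u):=u\log u-u+1$, and set
\[
e_j:=\EE\sum_{y=0}^kw_j(y)\,\Psi\Bigl(\frac{p_j(y)}{w_j(y)}\Bigr)=\EE\log\frac{p_j(Y_j)}{w_j(Y_j)}+kw_j.
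\]
Then $\sum_{j\le r}e_j\le k\sum_{j\le r}w_j$ for every $r$. As $(\phi_j)$ is nonincreasing, summation by parts yields $\sum_j\phi_je_j\le k\sum_j\phi_jw_j$. It remains to note that $\Psi(u)\ge u(\log L-1)$ for $u>L$.
\end{proof}

The third lemma is a form of Freedman's Poisson approximation for dependent events \cite{Fre}.

\begin{lemma}\label{lem:freedman}
Let $U_1,\dots,U_J$ take values in $[0,1]$ and be adapted to a filtration $(\mathcal F_j)$. Set $q_j:=\EE[U_j\mid\mathcal F_{j-1}]$. For every $a\ge0$,
\[
\Bigl|\EE\prod_j(1-U_j)-e^{-a}\Bigr|\le\EE\Bigl|\sum_jq_j-a\Bigr|+\frac12\sum_j\EE q_j^2.
\]
\end{lemma}

\begin{proof}
Let $Z_r:=\prod_{j\le r}(1-U_j)$, $S_r:=\sum_{j\le r}q_j$, $R_r:=\min(S_r,a)$ and $V_r:=Z_re^{R_r-a}$. Then $V_0=e^{-a}$ and $|V_J-Z_J|\le(a-S_J)^+$. With $d_r:=R_r-R_{r-1}\in[0,q_r]$, we have
\[
\EE[V_r-V_{r-1}\mid\mathcal F_{r-1}]=Z_{r-1}e^{R_r-a}\bigl(1-q_r-e^{-d_r}\bigr).
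\]
The absolute value of this is at most $q_r-d_r+q_r^2/2$. We conclude by summing over $r$, since $\sum_r(q_r-d_r)=(S_J-a)^+$.
\end{proof}

\begin{theo}\label{thm:ruelle}
Assume $(W_m)$, and let $N$ be a point process satisfying a Ruelle bound. Then every ergodic $m$-stationary splitting of $N$ is Poisson, with invariant intensities. In particular its law is invariant, and $N$ is a Poisson process.
\end{theo}

\begin{proof}
Rescaling $\mu$, we may assume $c=1$. We may also assume that the order $k$ is finite, because a finite subfamily is an ergodic stationary splitting of a smaller process. Let $P$ be the law of $\bN$. The intensity of $N_i$ is $h_i\mu$ for some $h_i\in\HH$.

Fix simple integrable functions $f_1,\dots,f_k:X\to[0,1]$, and set
\[
a_i:=\langle f_i,h_i\rangle,\qquad a:=\sum_ia_i,\qquad\Phi(\bN):=\prod_i\prod_{x\in N_i}\bigl(1-f_i(x)\bigr).
\]
By \eqref{eq:gen} and (F3), it is enough to prove that $\EE\Phi(\bN)=e^{-a}$. Fix $\epsilon>0$.

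\smallskip
\emph{Step 1: smoothing.} There is a finitely supported probability measure $\eta$ on $G$ such that the functions $\bar f_i:=\sum_g\eta(g)\,f_i\circ g$ satisfy
\begin{equation}\label{eq:smooth}
\|\bar f_i\|_2\le\epsilon,\qquad\EE\,|N_i(\bar f_i)-a_i|\le\epsilon.
\end{equation}
Indeed, by (F2) applied to $f_i$ and to $N_i(f_i)\in L^2(P)$, both bounds hold with $\epsilon/2$ for $\eta=\nu_r$ with $r$ large. We then approximate $\nu_r$ in $\ell^1(G)$, using $\EE|N_i(f)|\le\|f\|_1$.

The function $f_i-\bar f_i$ is orthogonal to all bounded invariant functions, so $\delta_n(f_i-\bar f_i)\to0$ by Lemma~\ref{lem:flat}. Choose a set $A$ of positive finite measure outside which all the $f_i$ and $\bar f_i$ vanish.

\smallskip
\emph{Step 2: the order of exploration.} For $n\ge2$, choose a finite set $F_n\subset G$ with $\nu_n(F_n)\ge1-1/n$. Let $\nu_n'$ be $\nu_n$ conditioned on $F_n$. We write $\EE_n$ for the expectation when $g$ is independent of $\bN$ and has law $\nu_n'$. Stationarity gives $\sum_g\nu_n(g)\,gP=P$, so the law of $g\bN$ is at most $\frac n{n-1}P$. Consequently
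\begin{equation}\label{eq:stat}
\EE_n\Phi(g\bN)\longrightarrow\EE\Phi(\bN),\qquad\limsup_n\EE_n|N_i(\bar f_i\circ g)-a_i|\le\epsilon.
\end{equation}

Define the weight
\[
\phi:=\sum_g\nu_n'(g)\,\ind A\circ g,\qquad\text{so that}\quad\int\phi\,d\mu=\mu(A).
\]
Partition $\{\phi>0\}$, up to a null set, into finitely many cells $Q_j$ of measures $0<w_j\le1/n$. We require that the functions $\ind A\circ g$, $f_i\circ g$ and $\bar f_i\circ g$ be constant on each cell, for all $g$ in the support of $\nu_n'$. We denote these constants by $\ind A(gQ_j)$, $f_i(gQ_j)$ and $\bar f_i(gQ_j)$. Number the cells so that the values $\phi_j$ of $\phi$ on them are nonincreasing.

With the notation of Lemma~\ref{lem:entropy}, define the random functions
\[
\lambda_i:=\sum_j\frac{p_j(i)}{w_j}\,\ind{Q_j}.
\]
They depend on $n$ and $\bN$, but \emph{not on $g$}. With $\kappa(L):=k\mu(A)/(\log L-1)$, the lemma says that
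\begin{equation}\label{eq:UI}
\sum_i\EE\int\phi\,\lambda_i\,\ind{\{\lambda_i>L\}}\,d\mu\le\kappa(L).
\end{equation}
Also, the Ruelle bound gives
\begin{equation}\label{eq:crowd}
\EE_n\sum_j\ind A(gQ_j)\,N(Q_j)\,\ind{\{N(Q_j)\ge2\}}\le\sum_j\phi_jw_j^2\le\frac{\mu(A)}n.
\end{equation}

\smallskip
\emph{Step 3: the compensators are almost deterministic.} Write $\lambda_i$ as the sum of $\lambda_i\ind{\{\lambda_i\le L\}}\in L\HH$ and $\lambda_i\ind{\{\lambda_i>L\}}$. Since $|f_i-\bar f_i|\le\ind A$ and $\nu_n'\le2\nu_n$, we get from \eqref{eq:UI}
\[
\EE_n\bigl|\langle(f_i-\bar f_i)\circ g,\lambda_i\rangle\bigr|\le2L\,\delta_n(f_i-\bar f_i)+\kappa(L).
\]
Letting $n\to\infty$ and then $L\to\infty$, we see that the left-hand side tends to $0$.

For fixed $g$, the sum $\sum_j\bar f_i(gQ_j)\bigl(\ind{\{Y_j=i\}}-p_j(i)\bigr)$ is a sum of martingale differences. Since $\PP(Y_j=i)\le w_j$, its second moment is at most $\sum_j\bar f_i(gQ_j)^2w_j=\|\bar f_i\|_2^2\le\epsilon^2$. Together with \eqref{eq:crowd}, this gives
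\[
\EE_n\bigl|N_i(\bar f_i\circ g)-\langle\bar f_i\circ g,\lambda_i\rangle\bigr|\le\epsilon+\frac{\mu(A)}n.
\]
Combining the last two estimates with \eqref{eq:stat}, we obtain
\begin{equation}\label{eq:comp}
\limsup_n\EE_n\bigl|\langle f_i\circ g,\lambda_i\rangle-a_i\bigr|\le2\epsilon.
\end{equation}

\smallskip
\emph{Step 4: Poisson approximation.} For fixed $g$, we apply Lemma~\ref{lem:freedman} in the filtration generated by $(Y_j)$, with $U_j:=\sum_if_i(gQ_j)\ind{\{Y_j=i\}}$. Then
\[
\sum_jq_j=\sum_i\langle f_i\circ g,\lambda_i\rangle,\qquad q_j\le\ind A(gQ_j)\sum_{i=1}^kp_j(i).
\]
Separating the cases $p_j(i)\le Lw_j$ and $p_j(i)>Lw_j$, we have
\[
\EE_n\sum_jq_j^2\le k\sum_j\phi_j\sum_{i=1}^k\EE\,p_j(i)^2\le\frac{k^2L^2\mu(A)}n+k\,\kappa(L),
\]
so the left-hand side tends to $0$. By \eqref{eq:crowd}, $\prod_j(1-U_j)$ equals $\Phi(g\bN)$ outside an event of probability at most $\mu(A)/n$. Now average the conclusion of Lemma~\ref{lem:freedman} over $g$, and use \eqref{eq:stat} and \eqref{eq:comp}. We get $|\EE\Phi(\bN)-e^{-a}|\le2k\epsilon$, and $\epsilon$ was arbitrary.
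\end{proof}

\begin{theo}\label{thm:main}
Let $G$ be any countable group and $m$ any admissible probability measure on $G$. Every ergodic $m$-stationary splitting of the Poisson process of intensity $\mu$ is Poisson if and only if the action has property $(W_m)$.
\end{theo}

\begin{proof}
Sufficiency is contained in Theorem~\ref{thm:ruelle}. Conversely, let $\theta$ be an $m$-stationary probability measure on $\HH$. Then $\int\Pi_{(h,1-h)}\,\theta(dh)$ is the law of an $m$-stationary splitting. Suppose that its ergodic components are Poisson. By (F3), they have the form $\Pi_{(h,1-h)}$ with $h$ invariant. By (F3) again, $\theta$ is carried by the invariant functions, and Lemma~\ref{lem:H} gives $(W_m)$.
\end{proof}

\section{Application to marked processes and to amenable groups}

Let $K$ be a standard Borel space of marks, on which $G$ acts trivially. The next statement extends \cite[Theorem~3.1]{JRR}.

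\begin{corollary}
Assume $(W_m)$. Let $M$ be an ergodic $m$-stationary point process on $X\times K$ whose projection on $X$ satisfies a Ruelle bound. Then $M$ is a Poisson process with invariant intensity. If the action on $X$ is ergodic, this intensity is $\mu\otimes\rho$ for a finite measure $\rho$ on $K$.
\end{corollary}

\begin{proof}
Let $\Lambda$ be the intensity of $M$. For a finite partition $(B_i)$ of $K$, Theorem~\ref{thm:ruelle} shows that the $M(\cdot\times B_i)$ are independent Poisson processes with invariant intensities. Hence $\EE\prod_{z\in M}(1-f(z))=e^{-\Lambda(f)}$ whenever $f:X\times K\to[0,1]$ is a finite combination of indicators of rectangles with base of finite measure. This extends to all integrable $f$ with values in $[0,1]$ by approximation in $L^1(\Lambda)$. In the ergodic case, each $\Lambda(\cdot\times B)$ is a multiple $\rho(B)\mu$ of $\mu$.
\end{proof}

\begin{theo}\label{thm:amenable}
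For any countable group, property $(W)$ is necessary for all ergodic invariant splittings to be Poisson. If $G$ is amenable it is also sufficient, even for splittings of a point process that only satisfies a Ruelle bound.
\end{theo}

\begin{proof}
Necessity is proved as in Theorem~\ref{thm:main}, with an invariant measure $\theta$.

Let $G$ be amenable. By the theorem of Kaimanovich--Vershik \cite{KV} and Rosenblatt \cite{Ros}, there is an admissible $m$ such that all bounded solutions of $u(g)=\sum_sm(s)\,u(gs)$ on $G$ are constant. If $P$ is $m$-stationary and $E$ is a Borel set, then $g\mapsto gP(E)$ is such a solution. Hence all $m$-stationary measures are invariant. Thus $(W)$ and $(W_m)$ coincide, and Theorem~\ref{thm:ruelle} applies.
\end{proof}

In particular, for an ergodic transformation, infinite ergodic index may be replaced by weak mixing in \cite[Theorem~2.6]{JRR}, and by nothing weaker.

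\section{Invariant splittings for non-amenable groups}

All actions in this section are ergodic. We describe a splitting of order $2$ of the Poisson process $N$ by signs $\sigma_x=\pm1$, $x\in N$.

Suppose that all ergodic invariant splittings are Poisson. By (F1) and (F3), any invariant family of signs is then obtained by drawing $\beta\in[-1,1]$ independently of $N$, and then i.i.d.\ signs of mean $\beta$. Thus, almost surely, for every finite $S\subset N$,
\begin{equation}\label{eq:signs}
\EE\Bigl[\prod_{x\in S}\sigma_x\Bigm|N\Bigr]=b_{|S|},\qquad\text{where } b_n:=\EE\beta^n.
\end{equation}
To prove that an ergodic invariant non-Poisson splitting exists, it is therefore enough to construct invariant signs violating \eqref{eq:signs}.

\subsection{Weak mixing and amenability}

We use the Poisson process of random walk trajectories, known as random interlacements \cite{Szn,Tei}. The idea is to colour clusters of trajectories. It comes from the result of Teixeira and Tykesson \cite{TT} that, on non-amenable transitive graphs, interlacements of low intensity are disconnected.

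\begin{theo}\label{thm:nonamenable}
A countable group $G$ is amenable if and only if, for each of its weakly mixing infinite measure preserving actions, every ergodic invariant splitting is Poisson.
\end{theo}

\begin{proof}
One direction is Theorem~\ref{thm:amenable}. Let $G$ be non-amenable, with identity $o$, and let $m$ be symmetric and admissible. By Kesten's theorem \cite{Kes}, convolution by $m$ has norm less than $1$ on $\ell^2(G)$. So the Green function $\sum_{j\ge0}m^{*j}$ is finite and defines a bounded convolution operator.

\smallskip
\emph{The action.} Give the paths $w\in G^{\ZZ}$ the measure under which $w_0$ is distributed according to the counting measure and, independently, the increments $s_j:=w_{j-1}^{-1}w_j$ are i.i.d.\ of law $m$. This measure is continuous. It is invariant under the time shift and under left translations.

Almost every path visits each element finitely often, and we keep only such paths. The shift then has a Borel fundamental domain: enumerate $G$, and require time $0$ to be the first visit to the visited element of lowest index. Let $X$ be the quotient by the shift, and let $\mu$ be the measure induced by a fundamental domain. This measure does not depend on the domain, so $G$ preserves it.

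Let $A\subset X$ be the set of trajectories visiting $o$. Then $0<\mu(A)\le1$, and
\[
R(g,g'):=\mu(gA\cap g'A)\le2\sum_{j\ge0}m^{*j}(g^{-1}g').
\]
Hence the matrix $R$ is a bounded operator on $\ell^2(G)$. For finite $F\subset G$, the Cauchy--Schwarz inequality gives $|F|^2\mu(A)^2\le\mu(X)\,\|R\|\,|F|$. It follows that $\mu(X)=\infty$.

Let $Y$ be an ergodic probability preserving system. A bounded invariant function on $X\times Y$ lifts to a function of the form $F(s,w_0^{-1}y)$, where $s=(s_j)_{j\in\ZZ}$. The function $F$ is invariant under the skew product $(s,y)\mapsto((s_{j+1})_j,s_1^{-1}y)$. This is the natural extension of the one-sided skew product, which is ergodic by Kakutani's random ergodic theorem \cite{Kak}. So $F$ is constant, and the action on $X$ is weakly mixing.

\smallskip
\emph{The splitting.} Fix $0<\epsilon<\min(1,1/\|R\|)$. Let $B\subset G$ contain each element independently with probability $\epsilon$, independently of $N$. Join two points of $N$ if both belong to $gA$ for some $g\in B$. Give independent fair signs to the connected components of this graph. The resulting splitting is invariant, and $\EE[\sigma_x\sigma_y\mid N]$ is the conditional probability that $x$ and $y$ are connected.

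Suppose that \eqref{eq:signs} holds. Two points of $N\cap A$ are joined when $o\in B$, so $b_2\ge\epsilon$.

On the other hand, a shortest chain from $x\in A$ to a different point $y\in gA$ consists of distinct points $x=x_0,\dots,x_n=y$ and distinct elements $g_1,\dots,g_n\in B$, with $x_{j-1},x_j\in g_jA$. The factorial moment measures of $N$ are the powers of $\mu$. Bounding the expected number of connected pairs by the expected number of such chains, we get
\[
b_2\,\mu(A)^2\le\sum_{n\ge1}\epsilon^n\sum_{g_1,\dots,g_n}R(o,g_1)R(g_1,g_2)\cdots R(g_n,g)=\sum_{n\ge1}\epsilon^nR^{n+1}(o,g).
\]
As a function of $g$, the right-hand side belongs to $\ell^2(G)$. Hence $b_2=0$, a contradiction.
\end{proof}

\subsection{Ergodicity of Cartesian powers}

We first observe that the hypothesis of \cite{JRR} is sufficient for every group.

\begin{prop}\label{prop:infinite}
If the diagonal action of $G$ on $X^n$ is ergodic for every $n$, then every ergodic invariant splitting is Poisson.
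\end{prop}

\begin{proof}
Grouping colours, we may assume that the order is finite. The restriction of $\EE[N_{i_1}\otimes\dots\otimes N_{i_n}]$ to the tuples of distinct points is invariant and at most $\mu^{\otimes n}$, so it is a multiple of $\mu^{\otimes n}$. The left-hand side of \eqref{eq:gen} expands as an absolutely convergent series in these measures.

Hence the law of the splitting is invariant under every automorphism of $(X,\mu)$, in particular under a weakly mixing one. By Theorem~\ref{thm:amenable} for $\ZZ$, it is a mixture of laws $\Pi_{\bh}$ with constant $\bh$. These are $G$-invariant, and we conclude by (F1).
\end{proof}

We now show that all the powers are needed. The signs will be constrained by parity conditions, a familiar source of non-exchangeability (compare \cite{BJM}).

\begin{lemma}\label{lem:parity}
Let $\mathcal S(N)$ be a countable family of finite subsets of $N$, depending measurably and equivariantly on $N$, and nonempty with positive probability. Assume that the symmetric difference of every finite nonempty subfamily has at least three points. Then there is an ergodic invariant splitting which is not Poisson.
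\end{lemma}

\begin{proof}
Given $N$, draw $\sigma$ according to the Haar measure of the compact group
\[
\Bigl\{\sigma\in\{\pm1\}^N:\ \prod_{x\in S}\sigma_x=1\text{ for all }S\in\mathcal S(N)\Bigr\}.
\]
For a finite $S\subset N$, the conditional mean of $\prod_{x\in S}\sigma_x$ is $1$ if $S$ is a symmetric difference of finitely many members of $\mathcal S(N)$, and $0$ otherwise. This shows that the conditional law is measurable and equivariant in $N$. If \eqref{eq:signs} held, we would have $b_2=0$, hence $b_n=0$ for all $n\ge1$. But the conditional mean is $1$ for $S\in\mathcal S(N)$.
\end{proof}

To build the action we use free amalgamation, controlled by a counting inequality in the spirit of Hrushovski's constructions \cite{Hru}. Fix $k\ge2$.

A \emph{window} in a set is a $2k$-tuple of pairwise disjoint nonempty subsets, called its \emph{parts}. Given a finite family of windows, a part of one of them is \emph{private} if it meets no other window of the family. A \emph{scheme} $(V,\Gamma,\WW)$ consists of a countable set $V$, a countable group $\Gamma$ acting on $V$, and a $\Gamma$-invariant family $\WW$ of windows in $V$ with finite parts, such that
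\begin{equation}\label{eq:private}
\text{every finite nonempty subfamily of $\WW$ has at least $2k$ private parts.}
\end{equation}

\begin{lemma}\label{lem:amalgam}
Let $(V,\Gamma,\WW)$ be a scheme. There is a scheme $(V',\Gamma',\WW')$ with the following properties:
\begin{itemize}
\item $V\subset V'$, $\WW\subset\WW'$, and $V'$ is infinite;
\item $\Gamma'$ is the free product of $\Gamma$ with a nontrivial free group, and its action extends that of $\Gamma$ on $V$;
\item any two $k$-tuples of distinct elements of $V$ lie in the same $\Gamma'$-orbit.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the set of all bijections between $k$-element subsets of $V$. Let $\Gamma'$ be the free product of $\Gamma$ with the free group on letters $t_\tau$, $\tau\in\mathcal T$. The induced $\Gamma'$-set $\Gamma'\times_\Gamma V$, whose elements we write $[\gamma,v]$, is a disjoint union of copies of $V$ indexed by $\Gamma'/\Gamma$. These cosets are the vertices of the Bass--Serre tree \cite{Ser}, in which an edge $(\gamma,\tau)\in\Gamma'\times\mathcal T$ joins $\gamma\Gamma$ to $\gamma t_\tau\Gamma$.

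Along each edge $(\gamma,\tau)$, identify $[\gamma t_\tau,v]$ with $[\gamma,\tau v]$, for the $k$ elements $v$ of the domain of $\tau$. Let $V'$ be the quotient $\Gamma'$-set. The identifications are partial bijections along the edges of a tree. Hence each copy of $V$ embeds in $V'$. Moreover, the unions of the copies on the two sides of an edge have in common only the $k$ elements identified along that edge. Since $|V|\ge2k$, the set $V'$ is infinite.

We identify $V$ with the copy indexed by $\Gamma$, so that $t_\tau$ extends $\tau$. Let $\WW'$ be the union of the copies of $\WW$.

We check \eqref{eq:private} by induction on the size of a subfamily $F$. It holds if $F$ lies in a single copy. Otherwise some edge separates $F$ into nonempty subfamilies $F_1$ and $F_2$, each of which has at least $2k$ private parts. The private parts of $F_1$ are pairwise disjoint, so at most $k$ of them contain one of the $k$ elements identified along this edge. The others remain private in $F$. The same is true of $F_2$, so $F$ has at least $k+k$ private parts.
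\end{proof}

\begin{theo}\label{thm:index}
For every $k$, the free group of countably infinite rank has an infinite measure preserving action which is ergodic on $X^k$ and admits an ergodic invariant splitting that is not Poisson.
\end{theo}

\begin{proof}
We may assume $k\ge2$. Start with $V_0:=\{1,\dots,2k\}$, the trivial group, and one window whose parts are singletons. Given $(V_n,\Gamma_n,\WW_n)$, apply Lemma~\ref{lem:amalgam} and then cut every element in two. That is, set $V_{n+1}:=V_n'\times\{0,1\}$, let $\Gamma_{n+1}:=\Gamma_n'$ act on the first coordinate, and replace each part $S$ of each window by $S\times\{0,1\}$. This preserves \eqref{eq:private}.

Let $X_n:=V_n\times\{0,1\}^{\NN}$. We call the sets $\{v\}\times\{0,1\}^{\NN}$ the \emph{cells of level $n$}, and give each of them $2^{-n}$ times the fair coin-tossing measure. The identification $X_{n+1}\cong V_n'\times\{0,1\}^{\NN}$ embeds $X_n$ in $X_{n+1}$, compatibly with the measures, the actions and the windows.

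The group $G:=\bigcup_n\Gamma_n$ is free of infinite rank. It acts on $X:=\bigcup_nX_n$ and preserves a continuous, infinite, $\sigma$-finite measure. It also permutes a countable family of windows in $X$, which satisfies \eqref{eq:private} and whose parts have measure $1$.

Let $E\subset X^k$ be invariant. Any two products of $k$ distinct cells of level $n$ are mapped to each other by an element of $G$. So $E$ has the same density $e_n$ in all of them. For almost every $x\in X^k$, the coordinates of $x$ lie in distinct cells of level $n$ for all large $n$, and $e_n\to\ind E(x)$ by martingale convergence. Hence $\ind E$ is almost everywhere constant, and $X^k$ is ergodic.

Call a window \emph{active} if each of its parts contains a point of $N$. Let $\mathcal S(N)$ consist of the traces of $N$ on the active windows. Given finitely many active windows, the points lying in private parts belong to the symmetric difference of the traces. By \eqref{eq:private} there are at least $2k\ge4$ such points, and Lemma~\ref{lem:parity} applies.
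\end{proof}

\section{The linear action of $\SL_d(\ZZ)$}

Both behaviours occur in one classical family. The linear action of $\SL_d(\ZZ)$ on $\RR^d$, $d\ge2$, preserves the Lebesgue measure, and it is ergodic by Moore's theorem \cite{Zim}. The determinant is an invariant function on the $d$-th Cartesian power, so Proposition~\ref{prop:infinite} never applies.

\begin{theo}\label{thm:linear}
Let $d\ge2$. All ergodic $\SL_d(\ZZ)$-invariant splittings of the Poisson process on $\RR^d$ are Poisson if and only if $d\ge3$.
\end{theo}

\begin{proof}
\emph{The case $d\ge3$.} Write $x=(t,y)\in\RR\times\RR^{d-1}$, and let $\bar y\in\RR^2$ consist of the first two coordinates of $y$. Consider the subgroup $H\cong\ZZ^2$ formed by the maps
\[
T_n(t,y):=(t+n\cdot\bar y,\,y),\qquad n\in\ZZ^2.
\]
For almost every $y$, the group $\{n\cdot\bar y\}$ is dense in $\RR$. So the $H$-invariant functions are those which do not depend on $t$, and $H$ has no invariant set of positive finite measure. We claim that $H$ has property $(W)$.

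Let $\theta$ be an $H$-invariant probability measure on $\HH$, and define unitary operators on $L^2(\theta)$ by $U_nF(h):=F(h\circ T_n)$. Fix $\psi\in C_c(\RR)$ with integral zero. Using a jointly measurable version of $h(x)$, define $v_y(t)\in L^2(\theta)$ by
\[
v_y(t)(h):=\int\psi(s)\,h(t+s,y)\,ds.
\]
For almost every $y$, the map $t\mapsto v_y(t)$ is continuous and $U_nv_y(t)=v_y(t+n\cdot\bar y)$. By density, the scalar product of $v_y(t+r)$ and $v_y(t)$ does not depend on $t$. By Bochner's theorem, it equals $\int e^{2\pi ir\xi}\rho_y(d\xi)$ for a finite measure $\rho_y$. Since $\int\psi=0$, the averages $\frac1L\int_0^Lv_y(t)\,dt$ tend to $0$, so $\rho_y(\{0\})=0$. The spectral measure $\tau_y$ of $v_y(0)$ under $(U_n)$ is therefore carried by
\[
\Lambda_y:=\{\xi\bar y\bmod\ZZ^2:\ \xi\ne0\}.
\]

Fix $y$. For almost every $y'$, the vectors $\bar y$ and $\bar y'$ are linearly independent, so $\Lambda_y\cap\Lambda_{y'}$ is countable. Moreover, $\Lambda_{y'}$ contains no atom of $\tau_y$ unless $\bar y'$ lies in a certain countable union of lines. Thus, for almost every pair $(y,y')$, the measures $\tau_y$ and $\tau_{y'}$ are mutually singular, and $v_y(0)\perp v_{y'}(0)$. It follows that $\int_Dv_y(0)\,dy=0$ for every bounded Borel set $D$. Letting $\psi$ and $D$ run through countable dense families, we see that $\theta$-almost every $h$ is independent of $t$. By Lemma~\ref{lem:H}, this proves the claim.

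Now take an ergodic $\SL_d(\ZZ)$-invariant splitting, which we may assume to be of finite order. Apply Theorem~\ref{thm:amenable} to its $H$-ergodic components. Its law is then $\int\Pi_{\bh}\,\Theta(d\bh)$, where $\Theta$-almost every $\bh$ is independent of the first coordinate. By (F3), $\Theta$ is $\SL_d(\ZZ)$-invariant. Using signed permutation matrices, we find that $\bh$ is independent of each coordinate, hence constant. By (F1), $\Theta$ is a point mass.

\smallskip
\emph{The case $d=2$.} We use Conway's topograph \cite{Con}. Its vertices are the unordered triples $v=\{\pm\ell_1,\pm\ell_2,\pm\ell_3\}$ of integer linear forms, where $(\ell_1,\ell_2)$ is a basis of the dual lattice and $\ell_1+\ell_2+\ell_3=0$. Two vertices are adjacent when they share exactly two elements. This graph is a $3$-regular tree on which $\SL_2(\ZZ)$ acts. Set
\[
q_v:=\ell_1^2+\ell_2^2+\ell_3^2,\qquad A_v:=\{x\in\RR^2:\ q_v(x)\le1\}.
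\]
Let $v_i$ be the neighbour of $v$ which does not contain $\pm\ell_i$. The parallelogram identity gives $q_{v_i}=3q_v-4\ell_i^2$. In particular, $A_v\setminus A_{v_i}$ has positive area. Also $q_{v_1}+q_{v_2}=2q_v+4\ell_3^2\ge2q_v$, and similarly for the other pairs of neighbours. So, for each $x$, the function $v\mapsto q_v(x)$ is convex along the geodesics of the tree.

Call $v$ \emph{active} if each of the three sets $A_v\setminus A_{v_i}$ contains at least three points of $N$. Let $\mathcal S(N)$ consist of the sets $N\cap A_v$ with $v$ active. Given a finite nonempty set $F$ of active vertices, let $v\in F$ be a leaf of the subtree spanned by $F$. The geodesics from $v$ to the other members of $F$ all pass through one neighbour $v_i$. By convexity, $A_v\setminus A_{v_i}$ is disjoint from $A_u$ for every $u\in F\setminus\{v\}$. The symmetric difference of the sets $N\cap A_u$, $u\in F$, therefore has at least three points, and Lemma~\ref{lem:parity} applies.
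\end{proof}

\begin{remark}
The action of $\SL_d(\ZZ)$ on $\RR^d$ never has property $(W_m)$. Indeed, the indicators of the linear half-spaces form a compact invariant subset of $\HH$, which carries an $m$-stationary measure. So for $d\ge3$, non-Poisson ergodic splittings exist among the stationary ones but not among the invariant ones.

Theorem~\ref{thm:main} gives an exact criterion for stationary splittings over every group. For invariant splittings of a given action of a non-amenable group, we only have the necessary condition $(W)$ and sufficient conditions. We also do not know for which non-amenable groups the conclusion of Theorem~\ref{thm:index} holds.
\end{remark}

\end{document}
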